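\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\MR}{MU_{\mathbb R}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\LBr}{LBr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title{On Brauer groups of higher real $K$--theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a Lubin--Tate spectrum of height $n$ at the prime $2$, with $C_2$
acting by the formal inverse. We compute the group of Brauer classes over
$E^{hC_2}$ that are split by $E$. This was known for $n=1$. For $n\ge 2$ the
group is $\Z/2^{n+1}\oplus\Z/2$ if the residue field is finite, and $\Z/2$ if
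it is algebraically closed. The last class is not \'etale locally trivial,
which answers a question of Antieau, Meier and Stojanoska in the negative. The
main step is a formula, in terms of a power operation, for a family of unstable
differentials in the Picard spectral sequence.
\end{abstract}

\maketitle

\section{Introduction}

In 2012, Baker, Richter and Szymik \cite{BRS} defined the Brauer group $\Br(R)$
of a commutative ring spectrum $R$, the group of Azumaya $R$--algebras up to
Morita equivalence. For connective $R$ every class is \'etale locally trivial,
and the group is given by \'etale cohomology (see Antieau and Gepner
\cite{AG}). For periodic $R$ one starts with the relative group $\Br(R'|R)$,
the kernel of $\Br(R)\to\Br(R')$ for a Galois extension $R\to R'$. Gepner and
Lawson \cite{GL} found that $\Br(KU|KO)=\Z/2$, and Mor \cite{Mor} that the
$2$--complete version is $\Z/4$.

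Antieau, Meier and Stojanoska \cite{AMS} showed that the class of Gepner and
Lawson lies in the subgroup $\LBr(KO)$ of classes that die on an \'etale cover
of $KO$, although $KO\to KU$ is not \'etale. They also computed $\LBr(TMF)$ up
to a finite $2$--group, and they asked whether the behaviour of $KO$ is general
\cite[Question 1.6]{AMS}. Namely, let $(\mathcal X,\mathcal O)$ be a
$0$--affine, even periodic spectral Deligne--Mumford stack whose underlying
stack is regular and noetherian, and let $\LBr(\mathcal X,\mathcal O)$ be the
group of classes that die on an \'etale cover of $\mathcal X$. Is the inclusion
\begin{equation}\label{question}
\LBr(\mathcal O(\mathcal X))\subset\LBr(\mathcal X,\mathcal O)
\end{equation}
always an equality?

Here we compute the analogue of $\Br(KU|KO)$ at every height. A new class
appears from height two on, and it shows that the answer is no.

Let $k$ be a finite or algebraically closed field of characteristic $2$, let
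$\Gamma$ be a formal group of height $n$ over $k$, and let $E$ be the
associated Lubin--Tate spectrum. The group $G=C_2$ acts on $E$ by the formal
inverse. We put $R=E^{hG}$. Write
\[ E_*=W(k)[[u_1,\dots,u_{n-1}]][u^{\pm1}],\qquad |u|=2,\qquad
v_j=u_ju^{2^j-1}\quad(1\le j\le n), \]
so that $u_n$ is a unit, and let $I_j=(2,u_1,\dots,u_{j-1})$.

The extension $R\to E$ is faithful and $G$--Galois \cite{MM}. Let
$\g=\Sigma^{-1}\mathrm{pic}(E)$. Then $\pi_{-1}\g=\Pic(E)=\Z/2$ \cite{BR}, and
$\tau_{\ge0}\g=gl_1E$. Galois descent gives
\[ \Pic(R)=\pi_{-1}\g^{hG},\qquad \Br(E|R)=\pi_{-2}\g^{hG}, \]
and likewise for any faithful Galois extension with finite group (see
\cite{MS}, \cite[Section 6]{GL} and \cite[Section 3]{Mor}). So we study the
Picard spectral sequence, indexed as
\[ M_2^{s,t}=H^s(G;\pi_t\g)\Longrightarrow\pi_{t-s}\g^{hG}. \]
For $s,t>0$ each nonzero group here is $E_t/2$, which we identify with $E_0/2$
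by a power of $u$. In the stem $t-s=-2$ the filtrations that matter turn out to
be
\[ s_i=2^{i+2}-2,\qquad 0\le i\le n. \]
The differentials leaving them are too long for the comparison theorems of
Mathew and Stojanoska \cite{MS}. To describe them, let $\xi\in E^2(B\Sigma_2)$
be the Euler class of the complex sign representation. Define
$q\colon E_0\to E_0/2$ in terms of the total squaring operation
$P\colon E_0\to E^0(B\Sigma_2)$ by
\[ P(f)\equiv f^2+q(f)\,u\xi\pmod{\xi^2}. \]

\begin{prop}\label{diff}
\textup{(a)} On $M_3^{2,0}=E_0^\times/(E_0^\times)^2$ one has
$d_3(f)=q(f)/f^2\in E_0/2$.

\textup{(b)} Let $1\le i\le n-1$. Every class $f$ in $M_2^{s_i,s_i-2}$ survives
to the page $s_i+1$. The target of $d_{s_i+1}$ is $E_0/I_{i+1}$, and
\[ d_{s_i+1}(f)=u_{i+1}f+q(f). \]
Moreover $q(u_i)\equiv u_{i+1}\pmod{I_{i+1}}$.
\end{prop}

Solving the resulting equations gives our main result.

\begin{thm}\label{main}
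For $n\ge2$,
\[ \Br(E|E^{hC_2})\cong\begin{cases}
\Z/2^{n+1}\oplus\Z/2&\text{if $k$ is finite,}\\
\Z/2&\text{if $k$ is algebraically closed.}\end{cases} \]
In the second case the nonzero class has filtration $2^n-2$. For $n=1$ the two
groups are $\Z/4$ and $0$.
\end{thm}

\begin{cor}\label{answer}
Let $n\ge2$, let $k$ be algebraically closed, and let
$\mathcal X=[\Spec E/C_2]$. Then $\LBr(\mathcal O(\mathcal X))=0$ and
$\LBr(\mathcal X,\mathcal O)=\Z/2$. Thus the inclusion \eqref{question} can be
strict.
\end{cor}

\begin{cor}\label{odd}
Let $C$ be a group of automorphisms of $\Gamma$ over $k$, of odd order. Then
$\Br(E|E^{h(C_2\times C)})\cong\Br(E|E^{hC_2})\oplus k^\times/(k^\times)^{|C|}$.
\end{cor}

When $n$ is odd, every finite group of automorphisms of $\Gamma$ of even order
has the form $C_2\times C$ (see Hewett \cite{Hew}). We do not treat groups of
order divisible by $4$, nor classes that are not split by $E$.

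\begin{remark}
At height two the new class can be named. Let $E$ be the theory of the curve
$y^2+a_1xy+y=x^3$, so that $u_1\equiv a_1\pmod 2$. Rezk's formulas \cite{R2}
give $q(a_1)=1$. By the rules \eqref{rules} below, $q(a_1^3-27)=a_1^4+a_1^4=0$.
Hence the class is detected in $H^2(G;E_0^\times)$ by the discriminant
$a_1^3-27$.
\end{remark}

We rely on the Real orientation of $E$ due to Hahn and Shi \cite{HS}, on the
differentials of Hu and Kriz \cite{HK}, and on the methods of \cite{MS}. The
closest earlier work is the computation $\Pic(R)=\Z/2^{n+2}$ by Heard, Li and
Shi \cite{HLS}, which we recall in Lemma \ref{pic} because we need its
differentials. The group $\Z/4$ at height one is Mor's, and we construct the
cyclic summand from unramified extensions as he does.

\section{The spectral sequences}\label{ss}

In this section we extract what can be had from a comparison with the additive
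spectral sequence $A_2^{s,t}=H^s(G;E_t)\Rightarrow\pi_{t-s}R$.

All equivariant spectra are Borel, and $[X,Y]^G$ denotes homotopy classes of
$G$--maps. Let $\sigma$ be the real sign representation, let $\rho=1+\sigma$,
let $a\colon S^0\to S^\sigma$ be the Euler class, and let $\Z_\sigma$ be the
integral sign representation. The group $G$ acts on $E_{2j}$ by $(-1)^j$.

Fix a Real orientation $\MR\to E$ \cite{HS}, and take $v_j$ to be the
coefficient of $x^{2^j}$ in its $2$--series. The $RO(G)$--graded additive
spectral sequence begins with $\bar E_*[w^{\pm1},a]/(2a)$. Here
$|w|=2-2\sigma$, and $\bar E_*$ is a copy of $E_*$ in which $f\in E_{2j}$ gives
a class $\bar f$ of degree $j\rho$. The classes $a$ and $\bar f$ are permanent
cycles, and all differentials are generated by
\begin{equation}\label{hk}
d_{2^{j+1}-1}(w^{2^{j-1}})=\bar v_j\,a^{2^{j+1}-1},\qquad 1\le j\le n.
\end{equation}
This is stated in \cite{HS} for the Honda formal group, but it follows from the
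orientation for any $(k,\Gamma)$. Indeed \eqref{hk} holds in $\MR$ \cite{HK}.
Also $E_*/2$ is generated by its squares and $v_1,\dots,v_n$, so a derivation
with values in an $\F_2$--vector space that kills the $v_j$ is zero.

For either spectral sequence, let $Z_r^{s,t}$ be the group of classes on the
second page that are cycles for $d_2,\dots,d_r$, and let $B_r^{s,t}$ be the
group of those that are hit by them. For $s>0$ the group $A_2^{s,t}$ is zero
unless $2s-t=4\ell$ for an integer $\ell$. In that case $f\in E_t/2$
corresponds to $\bar fw^{-\ell}a^s$. Let $\lambda$ be the $2$--adic valuation
of $\ell$. In the additive spectral sequence, \eqref{hk} gives
\begin{equation}\label{add}
\begin{aligned}
B_{2^{j+1}-1}^{s,t}&=I_{j+1}&&\text{if }0\le j\le\min(\lambda,n)
\text{ and }2^{j+1}-1\le s,\\
Z_{2^{\lambda+2}-1}^{s,t}&=I_{\lambda+1}&&\text{if }\lambda<n.
\end{aligned}
\end{equation}
In the second line the shorter differentials vanish, and $d_{2^{\lambda+2}-1}$
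is multiplication by $v_{\lambda+1}$. In particular $\pi_0R=E_0$.

We use two results from \cite[Corollary 5.2.3, Theorem 6.1.1]{MS}. The first is
that $x\mapsto1+x$ induces natural equivalences
$\tau_{[t,2t-1]}E\simeq\tau_{[t,2t-1]}gl_1E$ for $t\ge2$. Hence the two
spectral sequences have
\begin{equation}\label{compare}
\text{the same }Z_r^{s,t}\text{ if }r\le t,\qquad
\text{the same }B_r^{s,t}\text{ if }2r\le t+1.
\end{equation}
The second is that for $t\ge2$ the differential $d_{t+1}$ of a class
$x\in M_{t+1}^{t+1,t}$ is its additive differential plus $x^2$.

\begin{lemma}\label{stable}
Suppose that $-3\le t-s\le0$, that $t>0$, and that $2s-t=4\ell$ with
$\ell\notin\{1,2,4,\dots,2^n\}$. Then in the Picard spectral sequence
$Z_r^{s,t}=B_{r'}^{s,t}$ for some $r'\le r<2^{n+1}$ with $r\le t$ and
$2r'\le t+1$.
\end{lemma}

\begin{proof}
We have $t\ge4\ell-6$. If $\lambda<n$, then $\ell\ge3\cdot2^\lambda$, and we
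take $r=2^{\lambda+2}-1$ and $r'=2^{\lambda+1}-1$. If $\lambda\ge n$, then
$\ell\ge2^{n+1}$, and we take $r=r'=2^{n+1}-1$. The inequalities hold in both
cases, so \eqref{add} and \eqref{compare} apply.
\end{proof}

Thus the page $M_{2^{n+1}}$ has finitely many nonzero entries in the stems
$0,\dots,-3$, and the spectral sequence converges strongly in the stems $-1$
and $-2$. In the stem $-2$ only the filtrations $1,s_0,\dots,s_n$ can
contribute.

\begin{lemma}\label{pic}
The group $\Pic(R)$ is cyclic of order $2^{n+2}$, generated by $\Sigma R$. No
differential hits $M^{2,0}$. For $1\le i\le n$, the boundaries in
$M_2^{s_i,s_i-2}$ are the classes that are congruent modulo $I_i$ to
$x^2+u_ix$ for some $x\in E_0$. They all lie in $B_{s_i/2}$.
\end{lemma}

\begin{proof}
We follow \cite{HLS}. The stem $-1$ has groups of order $2$ in filtrations $0$
and $1$. For $s\ge2$, Lemma \ref{stable} shows that $M_{s+1}^{s,s-1}=0$ unless
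$s=2^{i+1}-1$ with $1\le i\le n+1$. For such $s$ we have
$B_{2^i-1}^{s,s-1}=I_i$, which is everything if $i=n+1$. If $i\le n$, then all
classes survive to $M_s$, and $B_{s-1}^{2s,2s-2}=I_i$, by \eqref{add} and
\eqref{compare}. So $d_s$ is induced by the map $x\mapsto x^2+u_ix$ on the
domain $E_0/I_i$. Its kernel has order $2$, and its target lies in filtration
$2s=s_i$.

The orders of the groups that remain have product at most $2^{n+2}$. On the
other hand, \eqref{hk} shows that $\pi_jR$ contains a unit only if $2^{n+2}$
divides $j$. Therefore $\Sigma R$ has order $2^{n+2}$, and all the remaining
classes survive. In particular, no class of filtration $s$ in the stem $-1$
supports a differential longer than $s$. The lemma follows.
\end{proof}

\begin{lemma}\label{one}
The generator of $M_2^{1,-1}=H^1(G;\Z/2)$ does not survive.
\end{lemma}

\begin{proof}
Otherwise there would be a semilinear action of $G$ on the category of
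$E$--modules in which the generator acts by the composite $\Psi$ of conjugation
and suspension. Such an action includes an $E$--linear equivalence
$\theta\colon\Psi^2=\Sigma^2\to\mathrm{id}$ with
$\theta\Psi\simeq\Psi\theta$. Now $\theta$ is multiplication by a unit
$v\in E_2$. The transformation $\theta\Psi$ is multiplication by $v$, while
$\Psi\theta$ is multiplication by its conjugate $-v$. No further sign enters,
because a cyclic permutation of three circles has degree one. This is a
contradiction.
\end{proof}

For $KU$ this is part of \cite[Proposition 7.15]{GL}.

\section{The $k$--invariant}

In this section $A$ is any $E_\infty$--ring spectrum and $m\ge3$. We compare
\[ X_+=\tau_{[m,2m+2]}A\qquad\text{and}\qquad X_\times=\tau_{[m,2m+2]}gl_1A. \]
These spectra have the same underlying pointed space. Hence they have the same
truncation $L=\tau_{\le2m-1}$ and the same cover $H=\tau_{\ge2m}$. Let
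$\gamma_+,\gamma_\times\colon L\to\Sigma H$ be their $k$--invariants.

Let $D_2Y=(Y\wedge Y)_{h\Sigma_2}$. The second stage of the Goodwillie tower of
$\Sigma^\infty\Omega^\infty$ is a natural cofibration
\[ D_2Y\lra TY\lra Y\stackrel{\partial}{\lra}\Sigma D_2Y, \]
together with a natural lift $\Sigma^\infty\Omega^\infty Y\to TY$ of the
counit. If $Y$ is $m$--connective, the fibre of this lift is $3m$--connective
(see Ahearn and Kuhn \cite{AK}). For $f\in\pi_mA$, the total square
$D_2S^m\to A$ induces a map $P(f)\colon\tau_{\le2m+2}D_2S^m\to H$.

\begin{prop}\label{kinv}
There is a map $\kappa\colon D_2L\to H$ such that
$\gamma_\times=\gamma_++\Sigma\kappa\circ\partial$. Both the map and the
identity are natural in $A$, and so are equivariant for any group acting on
$A$. There is also a map $c\colon D_2S^m\to\tau_{\le2m+2}D_2S^m$, depending
only on $m$, such that $\kappa\circ D_2f=P(f)\circ c$ for all $f\in\pi_mA$.
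\end{prop}

\begin{proof}
The equivalence $\Omega^\infty X_+\simeq\Omega^\infty X_\times$ is adjoint to a
map $\Sigma^\infty\Omega^\infty X_+\to X_\times$. Since $3m>2m+2$, this factors
uniquely through a map $\epsilon\colon TX_+\to X_\times$. For the same reason
$D_2X_+\to D_2L$ is an equivalence after applying $\tau_{\le2m+2}$. We call
this common truncation $D$. The maps $X_+\leftarrow TX_+\to X_\times$ induce
the given identifications on $\tau_{\le2m-1}$.

Put $F(Y)=\tau_{[2m,2m+2]}TY$. Then $F(H)=H$ and $F(L)=D$. The map
$F(H)\to F(X_+)$ is a section of $F(X_+)\to H$. Together with
$D_2X_+\to TX_+$, it therefore gives a splitting
\[ F(X_+)\simeq H\vee D. \]
Since $H\to L$ is null, the two projections are induced by $TX_+\to X_+$ and
$TX_+\to TL$. So the $k$--invariant $L\to\Sigma F(X_+)$ of $TX_+$ has
components $\gamma_+$ and $\partial$. The map $F(X_+)\to H$ induced by
$\epsilon$ is the identity on $H$. Define $\kappa$ by its restriction to $D$.
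The first assertion now follows from the naturality of $k$--invariants, applied
to $\epsilon$.

For the second, consider the tautological class $f$ in the free
$E_\infty$--ring $S^0\vee S^m\vee D_2S^m\vee\cdots$. For this ring
\[ H=\tau_{[2m,2m+2]}(S^0\vee S^m)\vee\tau_{\le2m+2}D_2S^m. \]
Let $c$ be the second component of $\kappa\circ D_2f$. It suffices to show that
the first is zero, and this can be tested in the trivial square zero extension
$A=S^0\oplus S^m$. There $x\mapsto1+x$ is induced by a map of spectra
$S^m\to gl_1A$. Hence $\epsilon\circ Tf$ factors through $TS^m\to S^m$, and it
vanishes on $D_2S^m$.
\end{proof}

We will not need to identify $c$.

\section{The differentials}

In this section we prove Proposition \ref{diff}. The space $D_2S^{2j}$ is the
Thom space of a complex bundle over $B\Sigma_2$. Let $U$ be its Thom class. For
$f\in E_{2j}$ define $Q(f)\in E_{4j+2}/2$ by
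$P(f)\equiv(f^2+Q(f)\xi)U\pmod{\xi^2}$. The operation $P$ is multiplicative,
and $P(f+g)-P(f)-P(g)$ is the transfer of $fg$ \cite{BMMS}. The transfer of $1$
is $[2](\xi)/\xi=2+v_1\xi+\cdots$. It follows that
$Q(u^{2j}f)=u^{4j+1}q(f)$ for $f\in E_0$, and that
\begin{equation}\label{rules}
\begin{gathered}
q(fg)=f^2q(g)+g^2q(f),\qquad q(f+g)=q(f)+q(g)+u_1fg,\\
q(f+2g)=q(f)+u_1g^2.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Proposition \ref{diff}\textup{(a)}]
A unit $f\in E_0=\pi_0R$ gives a $G$--map $f\colon S^0\to gl_1E$. It carries
the generator $b\in H^2(G;\Z)$ to the class of $f$ in $M_2^{2,0}$. On covers it
induces a $G$--map $\tau_{\ge1}S^0\to\Sigma^2HE_2$. The integral homology of
$\tau_{\ge1}S^0$ is $\Z/2$ in degree $1$ and zero in degree $2$. So the group
of such maps is
\[ \mathrm{Ext}^1_{\Z[G]}(\Z/2,E_2)=E_2/2, \]
and our map has the form $g\,\beta_\sigma\iota$ with $g\in E_2$. Here $\iota$
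generates $H^1(\tau_{\ge1}S^0;\Z/2)$, and $\beta_\sigma$ is the Bockstein with
values in $\Z_\sigma$. The first $k$--invariant of the sphere is $Sq^2$, so
$d_3(f)=g\,\beta_\sigma Sq^2b$. If $x$ generates $H^1(G;\Z/2)$, then
$\beta_\sigma Sq^2b$ reduces modulo $2$ to $Sq^1x^4+x^5\ne0$. Hence $d_3(f)=g$
in $E_2/2$.

To find $g$, forget the action and compose $f$ with the transfer
$\Sigma^\infty B\Sigma_2\to S^0$, which is nontrivial on $\pi_1$. In
$H^2(B\Sigma_2;E_2)$ we obtain $g\xi$. But the same composite is the unit
$P(f)/f^2\in E^0(B\Sigma_2)$, by the description of the infinite loop structure
on the units \cite[Section 7]{R1}. Thus $g=uq(f)/f^2$ modulo $2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{diff}\textup{(b)}]
Put $s=s_i$ and $m=s-2$, a positive multiple of $4$. We work with homogeneous
elements $f\in E_m$. By \eqref{add} and \eqref{compare}, $f$ is a cycle for
$d_2,\dots,d_m$. The targets of $d_{m+1}$ and $d_{m+2}$ are zero. In the
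target of $d_{m+3}$ we have
\[ B_{m+2}^{2m+5,2m+2}=B_{m+1}^{2m+5,2m+2}=I_{i+1} \]
for both spectral sequences. This proves the first two assertions.

We now move $f$ to filtration zero by means of the Euler class and a power of
$w$, in the manner of Hu and Kriz \cite{HK} and Kitchloo and Wilson \cite{KW}.
Let $W=S^V$, where
\[ V=s\sigma-2=\tfrac m2\rho+2^{i+1}(\sigma-1). \]
This is an orientable virtual representation of dimension $m$. Restriction
along $a^s\colon S^{-2}\to W$ maps the spectral sequence for $[W,-]^G$ to that
for $[S^{-2},-]^G$. On second pages it is the periodicity map
$H^p(G;-)\to H^{p+s}(G;-)$, an isomorphism for $p>0$. Our class is the image of
$\bar fw^{-2^i}$, which by \eqref{hk} survives to the page $m+3$ of the
additive spectral sequence. So there is a $G$--map $\tilde f\colon W\to L$ with
underlying map $f$, where $L$ and $H$ are as in the previous section for $A=E$.

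Since $H^{m+1}(G;E_{2m})=0$, the group $[W,\Sigma H]^G$ is a quotient of
$H^{m+3}(G;E_{2m+2})=E_{2m+2}/2$. The elements $\gamma_+\tilde f$ and
$\gamma_\times\tilde f$ represent $d_{m+3}(f)$ in the two spectral sequences.
By Proposition \ref{kinv} and the naturality of $\partial$, the Picard
differential is therefore
\begin{equation}\label{pre}
d_{m+3}(f)=v_{i+1}f+\Sigma\theta\circ\partial_W,\qquad
\theta=\kappa\circ D_2\tilde f\in[D_2W,H]^G.
\end{equation}

First we compute the underlying map of $\theta$. We have
\[ [D_2S^m,H]=E_{2m}\,U\oplus(E_{2m+2}/2)\,\xi U, \]
where $U$ is regarded as a class in $\tau_{\le2}MU$--cohomology and $\xi U$ as
a class in integral cohomology. Since $\pi_2MU=\Z v_1$, there are integers
$e_0,e_1,e$ with $c^*U=e_0U+e_1v_1\xi U$ and $c^*(\xi U)=e\,\xi U$. By
Proposition \ref{kinv}, the underlying map of $\theta$ is
\begin{equation}\label{under}
e_0f^2U+\bigl(eQ(f)+e_1v_1f^2\bigr)\xi U.
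\end{equation}

Next we make $U$ and $\xi U$ equivariant. Let $\varsigma$ be the sign
representation of $\Sigma_2$. Then $D_2W$ is the Thom spectrum over
$B\Sigma_2$ of
\[ V\otimes(1+\varsigma)=\tfrac m2\rho\otimes(1+\varsigma)
+2^{i+1}(\sigma-1)\otimes(1+\varsigma). \]
The first summand is a Real bundle of rank $m$, so it has a Thom class in
$\MR$. The second has dimension zero and is divisible by $4$, so it has a Spin
structure over $B(G\times\Sigma_2)$. As
$\tau_{\le2}MSpin=\tau_{\le2}S^0$, the product of the two Thom classes is a
$G$--map
\[ \bar U\colon D_2W\lra S^{m\rho}\wedge\tau_{\le2}\MR \]
of degree one on the bottom cell. Its underlying map is $U$ or $U+v_1\xi U$. By
the K\"unneth formula,
\[ [D_2W,\Sigma^{2m+2}H\Z_\sigma]^G=H^2(G\times\Sigma_2;\Z_\sigma)=\Z/2. \]
The twisted Euler class of $\rho\otimes\varsigma$ gives an element $\zeta$ of
this group with underlying map $\xi U$. Hence $\zeta$ is the generator.

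The class $\bar f^2\colon S^{m\rho}\to E$ and the orientation give a $G$--map
$\phi\colon S^{m\rho}\wedge\tau_{\le2}\MR\to H$. By \eqref{under}, the
difference $\theta-e_0\phi\bar U$ vanishes on the bottom cell. It therefore
comes from $H^2(G\times\Sigma_2;E_{2m+2})=(E_{2m+2}/2)\zeta$. Comparing
underlying maps, we get
\[ \theta=e_0\,\phi\bar U+g\zeta,\qquad g\equiv eQ(f)\pmod{(2,v_1)}. \]

Now compose with $\partial_W$. The group
$[W,\Sigma S^{m\rho}\wedge\tau_{\le2}\MR]^G$ is a quotient of
$H^{m+3}(G;\pi_2MU)$. So $\phi\bar U$ contributes a multiple of $v_1f^2$ to
\eqref{pre}, and this lies in $I_{i+1}$. The class
$\Sigma\zeta\circ\partial_W\in H^{m+3}(G;\Z_\sigma)=\Z/2$ does not depend on
$f$. We conclude that there is a constant $e'\in\{0,1\}$ such that
\[ d_{m+3}(f)=v_{i+1}f+e'Q(f)\qquad\text{for all }f\in E_m. \]
After division by powers of $u$, this reads
$d_{s_i+1}(f)=u_{i+1}f+e'q(f)$ for $f\in E_0$.

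Finally, $1+u_i$ is a boundary by Lemma \ref{pic}, so it is a cycle. By
\eqref{rules} this says that $u_{i+1}+e'q(u_i)\in I_{i+1}$. Since
$u_{i+1}\notin I_{i+1}$, we must have $e'=1$ and
$q(u_i)\equiv u_{i+1}\pmod{I_{i+1}}$.
\end{proof}

\section{The cycles}

In this section we find the kernels of the differentials in Proposition
\ref{diff}. Both kinds lead to the same equation in a power series ring.

Let $\Lambda=k[[z_1,\dots,z_d]]$, with maximal ideal $\mathfrak m$ and subring
of squares $\Lambda^2$. For $S\subset\{1,\dots,d\}$ put
$z_S=\prod_{j\in S}z_j$. Every element of $\Lambda$ is uniquely of the form
$\sum_Sz_Sg_S^2$. Let $N$ consist of those with $g_\emptyset=0$, so that
$\Lambda=\Lambda^2\oplus N$.

\begin{lemma}\label{algebra}
Let $d\ge1$, let $z=z_1$, and let $\varepsilon\in\{0,1\}$. Let
$\delta_1,\dots,\delta_d\in\Lambda$, with $\delta_d$ a unit and
$\delta_j\equiv z_{j+1}\pmod{(z_1,\dots,z_j)}$ for $j<d$. For
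$y=\sum z_Sg_S^2\in N$ put
\[ q_\varepsilon(y)=\sum_j\delta_j\Bigl(\frac{\partial y}{\partial z_j}\Bigr)^2
+\varepsilon z\sum_{\{S,T\},\,S\ne T}z_Sz_Tg_S^2g_T^2 . \]
Then the set $Y=\{y\in N: zy+q_\varepsilon(y)\in z\Lambda^2\}$ has two elements
if $d=1$, and is $\{0\}$ if $d\ge2$.
\end{lemma}

\begin{proof}
Let $y\in Y$. Then $\sum\delta_j(\partial y/\partial z_j)^2=0$ in $\Lambda/z$.
This ring is a free module over its subring of squares, which is local. The
$\delta_j$ are part of a basis, because they are linearly independent over $k$
modulo $(z)+\mathfrak m^2$. So $z$ divides every $\partial y/\partial z_j$.
Taking $j=1$ shows that $z$ divides $g_S$ when $1\in S$, and the other $j$ show
it for the other $S$.

We may therefore write $y=z^2y'$ with $y'\in N$. Since
$q_\varepsilon(y)=z^4q_\varepsilon(y')$, the condition $y\in Y$ becomes
\begin{equation}\label{fixed}
y'+zq_\varepsilon(y')\in\Lambda^2.
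\end{equation}
Write $y'=\sum z_Sh_S^2$. Comparing the coefficients of each $z_S$ and taking
square roots turns \eqref{fixed} into a system $h_S=\Phi_S(h)$, indexed by the
nonempty $S$. Each $\Phi_S$ is a quadratic form over $\Lambda$ whose mixed
terms have coefficients divisible by $z$. The Jacobian of the system is thus
the identity modulo $\mathfrak m$. By Hensel's lemma, its solutions in
$\Lambda$ correspond bijectively to its solutions in $k$.

Reducing the system modulo $\mathfrak m$ amounts to reading \eqref{fixed} in
$\Lambda/(z_1^2,\dots,z_d^2)$. There it says that
$y'=z\sum_j\delta_jc_j^2$, where $c_j\in k$ is the coefficient of $z_j$ in
$y'$. A solution is determined by the $c_j$, and the only conditions on these
come from the linear terms:
\[ c_1=\delta_d(0)\,c_d^2,\qquad c_j=0\quad\text{for }j>1. \]
There are two solutions if $d=1$, and one otherwise.
\end{proof}

For $0\le i\le n-1$, let $K_i$ be the kernel of $d_{s_i+1}$ on
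$M_{s_i+1}^{s_i,s_i-2}$. Let $K_n$ be the quotient of $M_2^{s_n,s_n-2}$ by its
boundaries. By Lemma \ref{pic}, $M_\infty^{s_i,s_i-2}$ is a subgroup of $K_i$.
Put $\wp(x)=x^2+x$.

\begin{prop}\label{kernel}
The group $K_i$ is an $\F_2$--vector space. Its order is $2\,|k/\wp k|$ if
$i=n-2$, and $|k/\wp k|$ otherwise.
\end{prop}

\begin{proof}
For $i=n$ we have $K_n=k/\{x^2+u_nx\}\cong k/\wp k$. For $i<n$ take
\[ \Lambda=E_0/I_{i+1},\qquad d=n-1-i,\qquad z_j=u_{i+j},\qquad z=u_{i+1},
\qquad\delta_j=q(u_{i+j}). \]
If $d\ge1$, the last assertion of Proposition \ref{diff} gives the hypotheses
of Lemma \ref{algebra}. If $d=0$, then $z$ is a unit and we set $Y=N=0$. It
suffices to show that $|K_i|=|Y|\cdot|k/\wp k|$.

Suppose that $i\ge1$. Write an element of $E_0/I_i=\Lambda[[u_i]]$ as
\[ f=g^2+y+u_if_1+u_i^2f_2,\qquad g,f_1\in\Lambda,\quad y\in N,\quad
f_2\in\Lambda[[u_i]]. \]
By \eqref{rules} and the congruence $q(u_i)\equiv z$, its differential is
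\[ z(g+f_1)^2+zy+q_0(y). \]
The boundaries $x^2+u_ix$ have $y=0$. So $f\mapsto y$ is a homomorphism from
$K_i$ onto $Y$. A cycle with $y=0$ has $f_1=g$, and is equivalent to
$u_i^2f_2$. The latter is always a cycle. It is a boundary exactly when
$f_2\in\wp(\Lambda[[u_i]])$, because $x^2+u_ix\in(u_i^2)$ forces $x\in(u_i)$.
By Hensel's lemma the cokernel of $\wp$ on $\Lambda[[u_i]]$ is $k/\wp k$.

Suppose that $i=0$. A unit $f\in E_0$ is congruent modulo $2$ to $g^2(1+y)$ for
unique $g\in\Lambda^\times$ and $y=\sum z_Sg_S^2\in N$. The element $y$ depends
only on the class of $f$ modulo squares. For each $y$ fix a lift
$\tilde y=\sum u_S\tilde g_S^2$ in $E_0$, where $u_S=\prod_{j\in S}u_j$. Up to
a square, $f=1+\tilde y+2f_1$. For this representative \eqref{rules} gives
\[ q(f)=zy+q_1(y)+zf_1^2. \]
This vanishes exactly when $y\in Y$ and $f_1$ has one prescribed value modulo
$2$. So $K_0$ maps onto $Y$, and each fibre is a coset of the image of
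$1+4E_0$. Any square root of $1+4x$ has the form $1+2x'$ with $x=\wp(x')$.
Hence that image is $k/\wp k$.
\end{proof}

\section{The Brauer group}

It remains to show that enough of these cycles survive.

\begin{lemma}\label{survive}
If $n\ge2$, every element of $K_{n-2}$ is a permanent cycle.
\end{lemma}

\begin{proof}
Put $s=s_{n-2}=2^n-2$. A differential $d_r$ with $r>s+1$ has its target in the
stem $-3$ and in filtration $s+r=4\ell-3$, where $\ell>2^{n-1}$. Its values are
boundaries, and so are cycles for all differentials. If $\ell\ne2^n$, then
Lemma \ref{stable} shows that they lie in $B_{r'}$ with $2r'<s+r<2r$. So
$d_r=0$.

If $\ell=2^n$, then $r=3\cdot2^n-1$. The same target receives the shorter
differential $d_{2^{n+1}-1}$ of Proposition \ref{diff}(b), for $i=n-1$. That
differential takes values in $E_0/I_n=k$, and it sends $xu_{n-1}$ to $x^2u_n$.
It is onto because $k$ is perfect. So again $d_r=0$.
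\end{proof}

\begin{lemma}\label{cyclic}
If $k$ is finite, then $\Br(E|R)$ contains a cyclic group of order $2^{n+1}$.
\end{lemma}

\begin{proof}
Let $k'/k$ be the extension of degree $2^{n+2}$, with Galois group $\Delta$.
Let $E'$ and $R'$ be the spectra associated with $(k',\Gamma)$. Then $E\to E'$
and $R\to R'$ are faithful $\Delta$--Galois extensions, obtained by base change
along $W(k)\to W(k')$. The $\Delta$--modules $\pi_tR'$ and $\pi_tE'$ are
induced. The module $(\pi_0R')^\times=(E_0')^\times$ is cohomologically
trivial as well. Indeed, it has a complete filtration whose quotients are
$k'^\times$ and semilinear $k'$--vector spaces. Descent and Lemma \ref{pic}
therefore give
\[ \Br(R'|R)=H^1(\Delta;\Pic R')\cong\Z/2^{n+2},\qquad
\Br(E'|E)=H^1(\Delta;\Pic E')\cong\Z/2. \]
Base change to $E$ maps the first group to the second, so it kills
$2\Br(R'|R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
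By Lemmas \ref{stable} and \ref{one}, the group $\Br(E|R)$ has a finite
filtration whose quotients are subgroups of $K_0,\dots,K_n$. For $n\ge2$, Lemma
\ref{survive} shows that all of $K_{n-2}$ occurs.

If $k$ is algebraically closed, then $k/\wp k=0$, and the result follows from
Proposition \ref{kernel}.

If $k$ is finite, then $k/\wp k$ has order $2$. For $n=1$ the group has order
at most $4$, so it is $\Z/4$ by Lemma \ref{cyclic}. For $n\ge2$ it has order at
most $2^{n+2}$, and it contains $\Z/2^{n+1}$. It is not cyclic, because it has
the subquotient $K_{n-2}\cong\Z/2\oplus\Z/2$. The only such abelian group is
$\Z/2^{n+1}\oplus\Z/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{answer}]
The stack $\mathcal X$ is even periodic and $0$--affine \cite{MM}, and
$\mathcal O(\mathcal X)=R$. Its underlying stack $\Spec E_0\times BG$ is
regular and noetherian. The ring $\pi_0R=E_0$ is strictly henselian, so every
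\'etale cover of $\Spec R$ or of $\Spec E$ has a section. Thus
$\LBr(R)=\LBr(E)=0$. Since $\Spec E\to\mathcal X$ is an \'etale cover, it
follows that $\LBr(\mathcal X,\mathcal O)=\Br(E|R)=\Z/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{odd}]
The group $C$ is cyclic, since it acts faithfully on the tangent line of
$\Gamma$. The fibre of $\g\to\g_{(2)}$ is $H\mu$, where $\mu$ is the group of
roots of unity in $k$. For $s>0$ the groups $H^s(G;\mu)$ vanish, and the groups
$H^s(G\times C;\mu)$ are killed by $|C|$. So $\pi_{-2}\g^{h(G\times C)}$ is the
direct sum of
\[ H^2(C;\mu)\cong k^\times/(k^\times)^{|C|}\qquad\text{and}\qquad
\pi_{-2}(\g_{(2)})^{h(G\times C)}=\Br(E|R)^C. \]
Finally, $C$ acts trivially on $\Br(E|R)$, because the automorphism group of
each group in Theorem \ref{main} is a $2$--group.
\end{proof}

\end{document}
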